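# The Alexander ideal and 0-concordance: a proof by counting critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joseph proved that the Alexander ideal induces a homomorphism from the 0-concordance monoid of oriented surface knots in $S^4$ to the ideal class monoid of $\mathbb Z[t^{\pm1}]$. We give a short proof, valid in every genus. It uses a Betti number count and the homology exact sequence of the concordance complement. It needs no rearrangement of critical points, ribbon concordances, Wirtinger presentations or Fox calculus.

## 1. Introduction

Let $\Lambda=\mathbb Z[t^{\pm1}]$. A *surface knot* is a smooth, closed, connected, oriented surface $K\subset S^4$. Its Alexander ideal $\Delta(K)\subseteq\Lambda$ is recalled in §2.

A *concordance* between genus $g$ surface knots $K_0,K_1$ is a smooth, properly embedded copy $C$ of $\Sigma_g\times[0,1]$ in $S^4\times[0,1]$ whose end $\Sigma_g\times\{i\}$ is the oriented knot $K_i\times\{i\}$. The height function $h\colon C\to[0,1]$ is required to be Morse, with $0$ and $1$ as regular values. We allow critical values to coincide. The concordance is a *0-concordance* if every regular level of $h$ consists of one genus $g$ surface and possibly some spheres.

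Surface knots modulo 0-concordance form a monoid $\mathscr C_0$ under connected sum. The *ideal class monoid* $\mathcal I(\Lambda)$ consists of the nonzero ideals of $\Lambda$ under multiplication, where $I$ and $I'$ are identified if $aI=bI'$ for some nonzero $a,b\in\Lambda$.

**Theorem** (Joseph [J, Theorem 1.1]). *The map $K\mapsto[\Delta(K)]$ induces a homomorphism $\mathscr C_0\to\mathcal I(\Lambda)$. More precisely:*

* **(a)** *$\Delta(K)\neq0$ for every $K$, and the unknotted sphere has Alexander ideal $\Lambda$.*
* **(b)** *$\Delta(K\#J)=\Delta(K)\Delta(J)$.*
* **(c)** *If $K_0$ and $K_1$ are 0-concordant, then $f_0\Delta(K_0)=f_1\Delta(K_1)$ for some $f_0,f_1\in\Lambda$ with $f_i(1)=\pm1$.*

### Previous work

Melvin [M] introduced 0-concordance for spheres. Sunukjian extended it to all genera [S1] and showed that spheres fall into infinitely many classes [S2]. Dai and Miller [DM] found infinitely many linearly independent classes. Like Joseph's theorem, the results of [S2] and [DM] use Sunukjian's factorization of a 0-concordance into two ribbon concordances [S1, Lemma 8.1].

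The only earlier proof of the Theorem that I know is Joseph's. It has four steps.

1. Sort the critical points by index through an ambient isotopy, and show that the middle level is a knot joined to both ends by ribbon concordances [J, Proposition 2.6]. The sorting uses the rearrangement theorem of embedded Morse theory; see [BP].
2. Following Gordon [G], analyse each ribbon concordance exterior from both of its ends, to obtain Wirtinger presentations for the middle knot [J, Proposition 2.7].
3. Compute the ideal of the middle knot by Fox calculus [J, Key Lemma].
4. Prove (b) by a second Fox calculus computation [J, Proposition 2.2].

### What is new

The new proof shows that the factorization is unnecessary. We need only one numerical property of a 0-concordance: it has equally many critical points of index 0 and index 1. A Mayer–Vietoris inequality proves this for the concordance as given (Lemma 1). We then compare both ends directly with the complement of the whole concordance. This removes the ambient rearrangement, the middle knot and the group presentations. One short lemma on minors (Lemma 2) replaces both Fox calculus computations.

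Several ingredients are known. The equality in Lemma 1 appears in the proofs of the factorization in [J] and [DM], where it is argued by handle cancellation. Lemma 2 is standard algebra (see [N, Chapter 3]), and block triangular determinants also underlie Joseph's computations. Injecting Alexander modules by showing that a relative $H_2$ vanishes is familiar from classical ribbon concordance [FP]. Both lemmas are proved below, and the proof of the Theorem uses no result of [J], [S1], [S2] or [DM].

## 2. Standard background

**Fitting ideals.** Let $M$ be a finitely generated $\Lambda$-module. Choose a presentation matrix with $n$ columns for the generators and one row for each relation. The ideal $F_k(M)$ generated by its minors of size $n-k$ depends only on $M$ [E, §20.2]. The empty determinant is $1$. Adding a zero column shows that $F_1(M\oplus\Lambda)=F_0(M)$.

**The Alexander ideal.** Let $X=S^4\setminus K$. The group $H_1(X)\cong\mathbb Z$ is generated by the oriented meridian, which acts as $t$ on the infinite cyclic cover $\widetilde X$. Put $A(K)=H_1(\widetilde X)$.

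Replace $X$ by a homotopy equivalent finite complex with one vertex and $n$ edges. The *Alexander matrix* is the matrix of the cellular boundary map
$$\partial_2\colon C_2(\widetilde X)\to C_1(\widetilde X)=\Lambda^n.$$
This is the matrix that [J] writes in terms of Fox derivatives. By definition, $\Delta(K)$ is generated by its minors of size $n-1$. Since $\operatorname{im}\partial_1=(t-1)\Lambda$ is free of rank one, $\operatorname{coker}\partial_2\cong A(K)\oplus\Lambda$. Hence
$$\Delta(K)=F_0(A(K)).$$

**The rising water principle** [GS, Proposition 6.2.1]. *Let $C$ be any concordance, let $Y=(S^4\times[0,1])\setminus C$, and let $X_0=Y\cap(S^4\times\{0\})$. Up to homotopy equivalence relative to $X_0$, the pair $(Y,X_0)$ is a relative CW complex with one $(k+1)$-cell for each critical point of $h$ of index $k$, and no other cells.*

This is usually stated with handles, each attached near its critical point. The form above follows by collapsing the handles to their cores and applying cellular approximation, so the critical points may occur in any order. Joseph uses the same principle in his step 2.

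## 3. Two lemmas

**Lemma 1.** *The height function of a 0-concordance has equally many critical points of index 0 and index 1.*

*Proof.* Write $b_1$ for the first Betti number. The product $C$ retracts onto each of its ends. So every subspace of $C$ that contains an end has $b_1\ge2g$.

A regular level $L$ cuts $C$ into a lower part $C_-$ and an upper part $C_+$. The Mayer–Vietoris sequence $H_1(L)\to H_1(C_-)\oplus H_1(C_+)\to H_1(C)$ gives
$$b_1(C_-)+b_1(C_+)\le b_1(L)+b_1(C)=4g.$$
Hence $b_1(C_-)=2g$ at every regular level.

Now build $C$ upward from a collar of $K_0$, attaching a $k$-handle at each critical point of index $k$. Handles at the same height are disjoint, and among them we attach the 1-handles last. A 1-handle never lowers $b_1$, and it raises $b_1$ if both its feet lie on one component. That would give $b_1(C_-)>2g$ just above its height.

So every 1-handle lowers the number of components by one. Every 0-handle raises that number by one, and handles of higher index leave it unchanged. The number of components starts and ends at $1$, so there are equally many 0-handles and 1-handles. ∎

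**Lemma 2.** *Let $0\to M'\to M\to M''\to0$ be an exact sequence of finitely generated $\Lambda$-modules. If it splits, or if $M''$ has a square presentation matrix, then $F_0(M)=F_0(M')F_0(M'')$.*

*Proof.* Let $P'$ and $P''$ present $M'$ and $M''$, with $n'$ and $n''$ columns. Lifting the generators and relations of $M''$ gives a presentation matrix
$$\begin{pmatrix}P'&0\\ N&P''\end{pmatrix}$$
for $M$. By hypothesis we can take $N=0$, or take $P''$ square. Either way the lower block row has rank at most $n''$. The upper block row has rank at most $n'$.

A nonzero minor of size $n'+n''$ must therefore use exactly $n'$ upper rows and $n''$ lower rows. The minors of this shape are block triangular. They are exactly the products of a minor of $P'$ of size $n'$ with a minor of $P''$ of size $n''$. ∎

## 4. Proof of the Theorem

**(a)** At $t=1$ the Alexander matrix presents $H_1(X)=\mathbb Z$, so it has a nonzero minor of size $n-1$. For the unknotted sphere, $X\simeq S^1$, so $A(K)=0$ and $\Delta(K)=\Lambda$.

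**(b)** Let $U_K$ be $S^4\setminus K$ with a small open ball about a point of $K$ removed. The complement of $K\#J$ is the union of $U_K$ and $U_J$ along the complement of an unknot in $S^3$. This intersection deformation retracts to a meridian, so its preimage in the infinite cyclic cover is contractible. Mayer–Vietoris gives
$$A(K\#J)\cong H_1(\widetilde U_K)\oplus H_1(\widetilde U_J).$$
Taking $J$ to be the unknotted sphere shows that $H_1(\widetilde U_K)\cong A(K)$. Thus $A(K\#J)\cong A(K)\oplus A(J)$, and Lemma 2 gives (b).

**(c)** Let $C$ be a 0-concordance from $K_0$ to $K_1$. Let $Y$ be its complement, and let $X_i=Y\cap(S^4\times\{i\})$. The inclusions $K_i\subset C$ and $S^4\times\{i\}\subset S^4\times[0,1]$ are homotopy equivalences. So, as for any concordance, the Thom isomorphism and the five lemma give
$$H_*(Y,X_i)=0.$$
The oriented meridians of $K_0$ and $K_1$ are both oriented meridians of $C$. Hence the infinite cyclic cover $\widetilde Y$ restricts to $\widetilde X_0$ and $\widetilde X_1$, with the same deck transformation $t$.

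By Lemma 1 and the rising water principle, $(Y,X_0)$ has no 0-cells, and has the same number $m$ of 1-cells and 2-cells. So the cellular chain complex of $(\widetilde Y,\widetilde X_0)$ in degrees $2,1,0$ is
$$\Lambda^m\xrightarrow{\ B\ }\Lambda^m\longrightarrow0 .$$
Setting $t=1$ recovers the chain complex of $(Y,X_0)$. Since $H_1(Y,X_0)=0$, the square integer matrix $B(1)$ is surjective. Thus $f_0=\det B$ satisfies $f_0(1)=\pm1$.

In particular $B$ is injective, so $H_2(\widetilde Y,\widetilde X_0)=0$. Both covers are connected, so the exact sequence of the pair gives
$$0\longrightarrow A(K_0)\longrightarrow H_1(\widetilde Y)\longrightarrow\operatorname{coker}B\longrightarrow0.\tag{$*$}$$
By Lemma 2, $F_0(H_1(\widetilde Y))=f_0\Delta(K_0)$.

The function $1-h$ has the same level sets as $h$, so the same argument applies to $(Y,X_1)$. It gives $f_1\in\Lambda$ with $f_1(1)=\pm1$ and
$$f_0\,\Delta(K_0)=F_0\big(H_1(\widetilde Y)\big)=f_1\,\Delta(K_1).$$

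By (a) and (c), the map $\mathscr C_0\to\mathcal I(\Lambda)$ is well defined and preserves the identity. By (b), it preserves products. ∎

## 5. A by-product

The sequence $(*)$ carries more information than the ideal class. Let $T(K)$ be the $\mathbb Z$-torsion submodule of $A(K)$.

**Corollary.** *If $K_0$ and $K_1$ are 0-concordant, then $T(K_0)\cong T(K_1)$ as $\Lambda$-modules.*

*Proof.* Let $p$ be a prime. Since $f_0(1)=\pm1$, the determinant of $B$ is nonzero in the domain $\Lambda/p\Lambda$. So $B$ is injective modulo $p$. If $pv=B(w)$, it follows that $w=pw'$ for some $w'$, and then $v=B(w')$. Hence $\operatorname{coker}B$ has no $\mathbb Z$-torsion.

By $(*)$, $T(K_0)$ maps isomorphically onto the $\mathbb Z$-torsion submodule of $H_1(\widetilde Y)$. By symmetry, so does $T(K_1)$. ∎

For spheres, compare Ogasa's theorem that $T(K)$ is invariant under ribbon moves [O, Theorem 2.1].
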